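\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\cC{{\cal C}}
\def\cV{{\cal V}}
\def\capa{{\rm cap}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf AN ELEMENTARY PROOF OF $h_*<\sqrt{2u_*}$ ON TRANSIENT TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $h_*$ be the critical level for percolation of the Gaussian free field on a transient tree, and $u_*$ the critical level for the vacant set of random interlacements. Ab\"acherli and Sznitman proved that $h_*<\sqrt{2u_*}$ when $0<u_*<\infty$ and the tree meets two conditions on its degrees and effective resistances. We give a short proof, which uses neither the cable system nor an isomorphism theorem, and needs neither condition. For super-critical Galton-Watson trees it replaces their exponential moment assumption by a finite mean.
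\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note compares two dependent percolation models on a tree: the level sets of the Gaussian free field and the vacant set of random interlacements. The usual link between them is an isomorphism theorem on the cable system, see \cite{Lupu}, \cite{Sz16}, and the discussion in the introduction of \cite{Sz19}. We show that on trees a strict comparison of their critical values follows from a direct computation.

\medskip
Throughout, $T$ is a locally finite tree with unit weights, on which simple random walk $(X_k)_{k\ge0}$ is transient. The law of the walk from $x$ is $P_x$, and $g(x,y)=\deg(y)^{-1}\sum_{k\ge0}P_x[X_k=y]$ is its symmetric Green function. The free field $(\varphi_x)_{x\in T}$, with law $\IP^G$, is centered Gaussian with covariance $g$. The vacant sets $\cV^u$, $u\ge0$, are governed by $\IP^I$. All we use about them is that they decrease with $u$ and satisfy (see \cite{Teix}, and (\ref{1.1}) for the capacity)
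\begin{equation}\label{0.1}
\IP^I[\cV^u\supseteq K]=e^{-u\,\capa(K)},\quad\text{for finite }K\subseteq T.
\end{equation}
With $\inf\emptyset=\infty$, the critical values are
\begin{align*}
h_*&=\inf\{h\in\IR;\ \text{a.s.\ }\{\varphi\ge h\}\text{ has no infinite component}\},\\
u_*&=\inf\{u\ge0;\ \text{a.s.\ }\cV^u\text{ has no infinite component}\}.
\end{align*}

In Theorem \ref{theo3.2} we prove that for every transient tree
\begin{equation}\label{0.2}
0\le h_*<\sqrt{2u_*},\quad\text{whenever }0<u_*<\infty,
\end{equation}
with an explicit gap. For regular trees (\ref{0.2}) is due to Sznitman \cite{Sz16}. The main result of Ab\"acherli and Sznitman, Theorem 3.4 of \cite{AS}, is (\ref{0.2}) under two further hypotheses. To state them, fix a root $x_0$. Write $R^\infty_y$ for the resistance from $y$ to infinity through its descendants, $y^-$ for its parent, and $d_y$ for its number of children. They require that for some $A,B,M,\delta>0$ and all sufficiently distant $x$ with infinitely many descendants,
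\begin{equation}\label{0.3}
\sum_{y\in(x_0,x)}1\{R^\infty_y\le A,\ d_{y^-}\le M\}\ge\delta|x|,
\qquad
\sum_{y\in(x_0,x]}\frac1{R_y^\infty(1+R_y^\infty)}\le B|x|.
\end{equation}
By checking (\ref{0.3}), they obtain (\ref{0.2}) for super-critical Galton-Watson trees whose offspring law has an exponential moment. Since we do not need (\ref{0.3}), a finite mean is enough, see Corollary \ref{cor4.1}. Some assumption on $u_*$ must remain, because $h_*=u_*=0$ can occur, see Remark 2.4 of \cite{AS}. We do not address the separate question of whether $h_*>0$, for which we refer to \cite{AS} and \cite{DGP}.

\medskip
The proof in \cite{AS} first shows that the sign clusters on the cable system are bounded, so that the coupling of \cite{Sz16} applies. It combines this coupling with an entropic repulsion estimate, with the description of the vacant cluster as a Bernoulli cluster from \cite{Teix}, and with cut-sets supplied by Lyons' recurrence criteria. We keep one idea from \cite{AS}: staying above $h$ along a path costs as much as being vacant at level $h^2/2$, and in addition the price of staying above $0$. None of the tools just listed is used. The first cost comes from a Gaussian shift, and the second from a one-step estimate on $1+\varphi$. If $\{\varphi\ge h\}$ percolates, the law of its leftmost ray is then a flow with which a second moment computation shows that $\cV^v$ percolates for some $v>h^2/2$.

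These techniques are classical. Shifts of the free field are a common tool in level-set percolation, see for instance \cite{Sz15}, and on the cable system \cite{DPR} expresses a change of level exactly through the capacity of the cluster. The one-step estimate is a Lyapunov bound for the persistence of an autoregressive sequence; see \cite{HKW} for such problems in the homogeneous case. The second moment method with flows is due to Lyons \cite{Lyons}, and extracting a flow from the leftmost open path is a familiar device, compare \cite{BPP}.

\medskip
The note is organized as follows. Section 1 derives the few identities on trees that we need. Section 2 bounds the probability that the field stays above $h$ along a path, and Section 3 deduces the strict inequality. Section 4 treats Galton-Watson trees. The Appendix gives a short proof of the known bound $h_*\ge0$.

\section{Some identities on trees}

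In this section we express capacities, and the law of the field along a path, in terms of hitting probabilities. The identities are standard, see Section 1 of \cite{AS} and Section 5 of \cite{Teix}, and we include their proofs.

\medskip
For finite $K\subseteq T$, the equilibrium measure and the capacity are
\begin{equation}\label{1.1}
e_K(x)=\deg(x)\,P_x[X_k\notin K\text{ for all }k\ge1],\ \ x\in K,\qquad \capa(K)=\sum_{x\in K}e_K(x).
\end{equation}
Decomposing the walk at its last visit to $K$ gives
\begin{equation}\label{1.2}
\sum_{y\in K}g(x,y)\,e_K(y)=1,\quad\text{for }x\in K.
\end{equation}

Given a root $x_0$, we write $|x|$ for the height of $x$, $x^-$ for its parent, and $T_x$ for the set consisting of $x$ and its descendants. The geodesic from $x_0$ to $x$ is $[x_0,x]$, or $(x_0,x]$ when $x_0$ is omitted, and $x\wedge x'$ is the last common site of $[x_0,x]$ and $[x_0,x']$. For $y\ne x_0$ and $x\in T$ we set
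\begin{equation}\label{1.3}
\alpha_y=P_y[X\text{ visits }y^-]\in(0,1],\qquad c_x=\sum_{y^-=x}(1-\alpha_y).
\end{equation}
Thus $c_x=1/R^\infty_x$ is the effective conductance from $x$ to infinity in $T_x$. It may vanish, but $c_{x_0}=\capa(\{x_0\})>0$ by (\ref{1.2}).

\begin{lemma}\label{lem1.1}
For $y\ne x_0$,
\begin{align}
&\alpha_y=(1+c_y)^{-1},\text{ that is, }1-\alpha_y=\alpha_yc_y,\label{1.4}\\
&\varphi_y-\alpha_y\varphi_{y^-}\text{ is $N(0,\alpha_y)$-distributed and independent of }(\varphi_z)_{z\notin T_y}.\label{1.5}
\end{align}
For finite connected $K\ni x_0$,
\begin{equation}\label{1.6}
\capa(K)=c_{x_0}+\sum_{y\in K\setminus\{x_0\}}c_y(1-\alpha_y).
\end{equation}
\end{lemma}

\begin{proof}
Note that $\deg(y)-\sum_{z^-=y}\alpha_z=1+c_y$. Conditioning on the first step gives $\deg(y)\alpha_y=1+\alpha_y\sum_{z^-=y}\alpha_z$, which is (\ref{1.4}).

The walk leaves $T_y$ through $y^-$, so $g(y,z)=\alpha_y\,g(y^-,z)$ for $z\notin T_y$. Hence the Gaussian variable $\xi=\varphi_y-\alpha_y\varphi_{y^-}$ is independent of $(\varphi_z)_{z\notin T_y}$. Conditioning on the first step again,
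\[
\deg(y)\,g(y,y)=1+g(y^-,y)+g(y,y)\sum_{z^-=y}\alpha_z,
\]
that is, $g(y,y)=\alpha_y(1+g(y^-,y))$. So $\IE^G[\xi^2]=\IE^G[\xi\varphi_y]=\alpha_y$, and (\ref{1.5}) follows.

For $x\in K$, the neighbors of $x$ outside $K$ are children of $x$, and
\[
e_K(x)=\sum_{y^-=x,\,y\notin K}(1-\alpha_y)=c_x-\sum_{y^-=x,\,y\in K}\alpha_yc_y .
\]
Summing over $x\in K$ gives (\ref{1.6}).
\end{proof}

Two quantities attached to a geodesic will appear throughout:
\begin{equation}\label{1.7}
\Lambda_x=\capa([x_0,x])=c_{x_0}+\sum_{y\in(x_0,x]}c_y(1-\alpha_y),
\qquad S_x=\sum_{y\in(x_0,x]}(1-\alpha_y).
\end{equation}

\section{A bound on the connection probability}

The aim of this section is Proposition \ref{prop2.3}. We begin with the effect of a change of level. For finite $K$ let $W_K=\sum_{x\in K}e_K(x)\varphi_x$.

\begin{lemma}\label{lem2.1}
For finite $K\subseteq T$, $h\in\IR$ and Borel $B\subseteq\IR^K$,
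\begin{equation}\label{2.1}
\IP^G\big[(\varphi_x-h)_{x\in K}\in B\big]=e^{-\frac{h^2}2\capa(K)}\;\IE^G\big[e^{-hW_K};\,(\varphi_x)_{x\in K}\in B\big].
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{1.2}), $W_K$ has covariance $1$ with each $\varphi_x$, $x\in K$, and variance $\capa(K)$. Weighting $\IP^G$ by the density $e^{-hW_K-h^2\capa(K)/2}$ therefore shifts the Gaussian vector $(\varphi_x)_{x\in K}$ by $-h$ in every coordinate.
\end{proof}

The next lemma measures the price of remaining non-negative for one step.

\begin{lemma}\label{lem2.2}
Let $a\ge0$, $0<\alpha\le1$ and $Z=\alpha a+\sqrt\alpha\,Y$, with $Y$ standard normal. Then
\begin{equation}\label{2.2}
E[1+Z;\,Z\ge0]\le e^{-(1-\alpha)/10}\,(1+a).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side equals $1+\alpha a-D$, where $D=E[1+Z;\,Z<0]$. Put $b=\sqrt\alpha\,a\le a$. Then $Z=\sqrt\alpha\,(b+Y)$, which is at least $b+Y$ when it is negative. Since $(1-t)e^{-bt}\ge(1-t)e^{-b}$ for all $t\ge0$,
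\[
D\ge\int_0^\infty(1-t)\,e^{-(b+t)^2/2}\frac{dt}{\sqrt{2\pi}}
\ge e^{-b-b^2/2}\Big(\frac12-\frac1{\sqrt{2\pi}}\Big)\ge\frac1{10}\,e^{-a-a^2/2}.
\]
It follows that $a+D\ge(1+a)/10$: for $a\ge1/9$ use $D\ge0$, and for $a<1/9$ use $10D\ge1-a-a^2/2\ge1-9a$. As $D\ge0$, we conclude that
\[
1+\alpha a-D\le1+a-(1-\alpha)(a+D)\le(1+a)\Big(1-\frac{1-\alpha}{10}\Big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop2.3}
For $h\ge0$ and $x\in T$,
\begin{equation}\label{2.3}
\IP^G\big[\varphi\ge h\text{ on }[x_0,x]\big]\le\big(1+\sqrt{g(x_0,x_0)}\,\big)\exp\Big\{-\frac{h^2}2\Lambda_x-\frac{S_x}{10}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Apply (\ref{2.1}) with $K=[x_0,x]$ and $B=[0,\infty)^K$. Since $W_K\ge0$ when $\varphi\ge0$ on $K$, the left-hand side of (\ref{2.3}) is at most $e^{-h^2\Lambda_x/2}M_x$, where
\[
M_x=\IE^G\big[1+\varphi_x;\ \varphi\ge0\text{ on }[x_0,x]\big].
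\]
By (\ref{1.5}) and (\ref{2.2}), conditioning on the field on $[x_0,y^-]$ gives $M_y\le e^{-(1-\alpha_y)/10}M_{y^-}$ for $y\ne x_0$. Iterate, and use $M_{x_0}\le1+\sqrt{g(x_0,x_0)}$.
\end{proof}

\begin{remark}\rm
The first condition in (\ref{0.3}) gives $S_x\ge\delta|x|/(1+A)$. So the case $h=0$ of (\ref{2.3}) contains the exponential decay of Proposition 3.2 of \cite{AS}. \hfill$\square$
\end{remark}

\section{The strict inequality}

We now pass from paths to percolation. A {\it flow} is a function $\mu:T\to[0,\infty)$ with $\mu(x)=\sum_{y^-=x}\mu(y)$ for all $x$. By iteration, a flow satisfies
\begin{equation}\label{3.1}
\mu(y)=\sum_{x\in T_y,\,|x|=n}\mu(x),\quad\text{for }n\ge|y|.
\end{equation}
The next lemma is the second moment bound of \cite{Lyons}, written for the vacant set.

\begin{lemma}\label{lem3.1}
Let $v>0$. If there is a flow $\mu$ with $\mu(x_0)>0$ and
\begin{equation}\label{3.2}
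\sum_{x\ne x_0}\mu(x)^2\big(e^{v\Lambda_x}-e^{v\Lambda_{x^-}}\big)<\infty,
\end{equation}
then $u_*\ge v$.
\end{lemma}

\begin{proof}
Let $Z_n=\sum_{|x|=n}\mu(x)\,e^{v\Lambda_x}1\{[x_0,x]\subseteq\cV^v\}$, so that $\IE^I[Z_n]=\mu(x_0)$ by (\ref{0.1}) and (\ref{3.1}). By (\ref{1.6}), the set $[x_0,x]\cup[x_0,x']$ has capacity $\Lambda_x+\Lambda_{x'}-\Lambda_{x\wedge x'}$. Writing $e^{v\Lambda_{x\wedge x'}}$ as a telescoping sum and using (\ref{3.1}), we find
\begin{align*}
\IE^I[Z_n^2]&=\sum_{|x|=|x'|=n}\mu(x)\mu(x')\,e^{v\Lambda_{x\wedge x'}}\\
&=\mu(x_0)^2e^{v\Lambda_{x_0}}+\sum_{0<|y|\le n}\mu(y)^2\big(e^{v\Lambda_y}-e^{v\Lambda_{y^-}}\big).
\end{align*}
This is bounded in $n$, so $\inf_n\IP^I[Z_n>0]>0$ by the Cauchy-Schwarz inequality. Hence the component of $x_0$ in $\cV^v$ is infinite with positive probability.
\end{proof}

\begin{theorem}\label{theo3.2}
On any transient tree,
\begin{equation}\label{3.3}
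u_*\ge\frac{h^2}2\Big(1+\frac1{40\,(1+\log(1+4/h^2))}\Big),\quad\text{for all }0<h<h_*.
\end{equation}
Moreover $0\le h_*\le\sqrt{2u_*}$, and $h_*<\sqrt{2u_*}$ when $0<u_*<\infty$.
\end{theorem}

\begin{proof}
The bound $h_*\ge0$ is Proposition \ref{propA}. If $h_*=0$, nothing more has to be shown. If $h_*>0$, the comparisons with $\sqrt{2u_*}$ follow from (\ref{3.3}) on letting $h\uparrow h_*$. We thus fix $0<h<h_*$ and set
\[
u=\frac{h^2}2,\qquad L=1+\log\Big(1+\frac2u\Big),\qquad s=\frac1{20L}\in(0,1),\qquad v=\Big(1+\frac s2\Big)u .
\]
Then $v$ is the right-hand side of (\ref{3.3}), and it suffices to find a flow as in Lemma \ref{lem3.1}. Below, $C$ denotes finite constants that do not depend on $x$.

\medskip
As $h<h_*$, we can choose the root $x_0$ so that its component $\cC$ in $\{\varphi\ge h\}$ is infinite with positive probability. Order the children of each site. When $\cC$ is infinite, its {\it leftmost ray} starts at $x_0$ and always moves to the first child $y$ for which $\cC\cap T_y$ is infinite. Define
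\[
\mu(x)=\IP^G[\,\cC\text{ is infinite and its leftmost ray contains }x\,].
\]
This is a flow with $\mu(x_0)>0$, and Proposition \ref{prop2.3} gives
\begin{equation}\label{3.4}
\mu(x)\le C\,e^{-u\Lambda_x-S_x/10}.
\end{equation}

We compare $\mu$ with the electrical current $\theta(x)=c_x\prod_{y\in(x_0,x]}\alpha_y$, which is a flow because $\sum_{y^-=x}\alpha_yc_y=c_x$. For $c\ge0$ and $\alpha=(1+c)^{-1}$ we have $\alpha\log(1+c)\le\alpha c=1-\alpha$ and $1+c\le(1+2/u)(1+uc/2)$, so that
\[
\log\frac1\alpha=\log(1+c)\le(1-\alpha)\big(1+\log(1+c)\big)\le(1-\alpha)\Big(L+\frac u2\,c\Big).
\]
Summing along $(x_0,x]$ and recalling (\ref{1.7}), we obtain
\begin{equation}\label{3.5}
\theta(x)\ge c_x\,e^{-u\Lambda_x/2-LS_x}.
\end{equation}
For $x\ne x_0$ we have $1-\alpha_x\le(1-\alpha_x)^s\le c_x^s$. Hence, by (\ref{3.4}), (\ref{3.5}) and the choice of $s$ and $v$,
\begin{equation}\label{3.6}
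\mu(x)^{1+s}\,e^{v\Lambda_x}(1-\alpha_x)\le C\,c_x^s\,e^{-su\Lambda_x/2-S_x/10}\le C\,\theta(x)^s\,e^{-S_x/20}.
\end{equation}

We can now check (\ref{3.2}). If $\alpha_x\ge\frac12$ then $c_x\le2(1-\alpha_x)$, and otherwise $4(1-\alpha_x)^2\ge1$. In both cases
\[
e^{v\Lambda_x}-e^{v\Lambda_{x^-}}\le e^{v\Lambda_x}\min\{1,\,v\,c_x(1-\alpha_x)\}\le C\,e^{v\Lambda_x}(1-\alpha_x)^2.
\]
Setting $w_x=(1-\alpha_x)\,e^{-S_x/20}$, we deduce from (\ref{3.6}) that
\begin{equation}\label{3.7}
\mu(x)^2\big(e^{v\Lambda_x}-e^{v\Lambda_{x^-}}\big)\le C\,\mu(x)^{1-s}\,\theta(x)^s\,w_x\le C\,(\mu+\theta)(x)\,w_x .
\end{equation}
Since $1-\alpha_y=S_y-S_{y^-}$, we have $\sum_{y\in(x_0,x]}w_y\le\int_0^\infty e^{-t/20}dt=20$ for every $x$. Applying (\ref{3.1}) to the flow $\mu+\theta$, we get for all $n$
\[
\sum_{0<|y|\le n}(\mu+\theta)(y)\,w_y=\sum_{|x|=n}(\mu+\theta)(x)\sum_{y\in(x_0,x]}w_y\le20\,(\mu+\theta)(x_0).
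\]
With (\ref{3.7}) this proves (\ref{3.2}), and Lemma \ref{lem3.1} yields $u_*\ge v$.
\end{proof}

\section{Consequences for Galton-Watson trees}

In this section $T$ is a Galton-Watson tree with law $P$, offspring generating function $f$, mean $m\in(1,\infty)$ and extinction probability $q<1$. We use two known facts, both valid almost surely on non-extinction. The tree is transient (Theorem 3.5 and Corollary 5.10 of \cite{LP}), and $u_*$ equals a deterministic number in $(0,\infty)$ (Theorem 1 of \cite{Tassy}).

The following corollary gives both conclusions of Theorem 5.4 of \cite{AS}, where (\ref{4.1}) is proved under an exponential moment assumption.

\begin{corollary}\label{cor4.1}
There is a $\beta>0$ such that, almost surely on non-extinction,
\begin{align}
&0\le h_*<\sqrt{2u_*}<\infty,\label{4.1}\\
&\IP^G\big[\varphi\ge0\text{ on }[x_0,x]\big]\le e^{-\beta|x|},\quad\text{for all $x\in T$ with $|x|$ large}.\label{4.2}
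\end{align}
\end{corollary}

\begin{proof}
Claim (\ref{4.1}) is immediate from Theorem \ref{theo3.2}.

For (\ref{4.2}) we bound $S_x$ from below by a counting argument, akin to the lemma of \cite{GK} used in \cite{AS}. The definition (\ref{1.3}) makes sense on any tree, and $c_z$ depends only on $T_z$. It is positive exactly when $T_z$ is transient, so $P[c_{x_0}<a]\downarrow q$ as $a\downarrow0$. Since $f'(q)<1$, we can choose $a,\lambda,\delta>0$ with
\[
\rho=f'\big(P[c_{x_0}<a]\big)+me^{-\lambda}<e^{-\lambda\delta}.
\]
Let $N_x$ count the $y\in(x_0,x]$ that have a sibling $z$ with $c_z\ge a$. Given the number of children of the root, the subtree of one child is independent of the subtrees of its siblings. Induction on $n$ therefore gives $E\big[\sum_{|x|=n}e^{-\lambda N_x}\big]\le\rho^n$. By Markov's inequality and the Borel-Cantelli lemma, almost surely $N_x>\delta|x|$ for all $x$ with $|x|$ large.

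If $y$ is counted by $N_x$, then $c_{y^-}\ge a/(1+a)$, and so $1-\alpha_{y^-}\ge a/(1+2a)$ unless $y^-=x_0$. Thus $S_x\ge(N_x-1)\,a/(1+2a)$, and (\ref{4.2}) follows from (\ref{2.3}) with $h=0$.
\end{proof}

\appendix
\section{Appendix}

The inequality $h_*\ge0$ goes back to the contour argument of \cite{BLM}. It also follows from Lemma \ref{lem2.1}.

\begin{proposition}\label{propA}
On any transient tree, $h_*\ge0$.
\end{proposition}

\begin{proof}
Let $h<0$, and let $\cC^h$ be the component of $x_0$ in $\{\varphi\ge h\}$, which is empty when $\varphi_{x_0}<h$. Let $U$ be either empty or a finite connected set containing $x_0$. Write $\partial U$ for its outer boundary, with $\partial\emptyset=\{x_0\}$, and put $K=U\cup\partial U$. Then
\[
\{\cC^h=U\}=\{\varphi\ge h\text{ on }U,\ \varphi<h\text{ on }\partial U\}.
\]
Since $e_K$ vanishes on $U$, we have $hW_K\ge0$ on $\{\cC^0=U\}$. Also $\capa(K)\ge c_{x_0}$ by (\ref{1.6}). Hence (\ref{2.1}) gives $\IP^G[\cC^h=U]\le e^{-h^2c_{x_0}/2}\,\IP^G[\cC^0=U]$. Summing over $U$, we see that $\cC^h$ is finite with probability at most $e^{-h^2c_{x_0}/2}<1$.
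\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Ab\"acherli and A.-S.~Sznitman. Level-set percolation for the Gaussian free field on a transient tree. {\it Ann. Inst. H. Poincar\'e Probab. Statist.}, 54:173--201, 2018. arXiv:1606.02411.

\bibitem{BPP} I.~Benjamini, R.~Pemantle, and Y.~Peres. Martin capacity for Markov chains. {\it Ann. Probab.}, 23:1332--1346, 1995.

\bibitem{BLM} J.~Bricmont, J.~L.~Lebowitz, and C.~Maes. Percolation in strongly correlated systems: the massless Gaussian field. {\it J. Stat. Phys.}, 48:1249--1268, 1987.

\bibitem{DGP} A.~Drewitz, G.~Gallo, and A.~Pr\'evost. Generating Galton-Watson trees using random walks and percolation for the Gaussian free field. {\it Ann. Appl. Probab.}, 34:2844--2884, 2024.

\bibitem{DPR} A.~Drewitz, A.~Pr\'evost, and P.-F.~Rodriguez. Critical exponents for a percolation model on transient graphs. {\it Invent. Math.}, 232:229--299, 2023.

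\bibitem{GK} G.~Grimmett and H.~Kesten. Random electrical networks on complete graphs II: Proofs. arXiv:math/0107068.

\bibitem{HKW} G.~Hinrichs, M.~Kolb, and V.~Wachtel. Persistence of one-dimensional AR(1)-sequences. arXiv:1801.04485.

\bibitem{Lupu} T.~Lupu. From loop clusters and random interlacements to the free field. {\it Ann. Probab.}, 44:2117--2146, 2016.

\bibitem{Lyons} R.~Lyons. Random walks, capacity and percolation on trees. {\it Ann. Probab.}, 20:2043--2088, 1992.

\bibitem{LP} R.~Lyons and Y.~Peres. {\it Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Sz15} A.-S.~Sznitman. Disconnection and level-set percolation for the Gaussian free field. {\it J. Math. Soc. Japan}, 67:1801--1843, 2015.

\bibitem{Sz16} A.-S.~Sznitman. Coupling and an application to level-set percolation of the Gaussian free field. {\it Electron. J. Probab.}, 21, no.~35, 2016.

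\bibitem{Sz19} A.-S.~Sznitman. On coupling and ``vacant set level set'' percolation. {\it Electron. Commun. Probab.}, 24, 2019. arXiv:1807.10719.

\bibitem{Tassy} M.~Tassy. Random interlacements on Galton-Watson trees. {\it Electron. Commun. Probab.}, 15:562--571, 2010.

\bibitem{Teix} A.~Teixeira. Interlacement percolation on transient weighted graphs. {\it Electron. J. Probab.}, 14:1604--1627, 2009.

\end{thebibliography}

\end{document}
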